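\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\d{\partial}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\oJ{\overline{J}}
\def\Pic{\mathrm{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[GJV formula on Picard varieties]{The Goulden-Jackson-Vakil formula on compactified Picard varieties and Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Shadrin proved Hirota equations for the Goulden-Jackson-Vakil ``intersection numbers'' on conjectural compactifications $X_{g,n}$ of the universal Picard varieties. We construct spaces $X_{g,n}$ with all the properties listed by Goulden, Jackson, and Vakil, so that his theorem becomes a statement about actual intersection numbers. For $g\ne1$ our spaces are normal and irreducible; for $g=1$ we prove that the Picard variety cannot be dense. The construction is not canonical, and we show that no moduli stack of nodal curves with sheaves can replace it. We also prove the converse to Shadrin's theorem and give Virasoro constraints that include all $\lambda$-classes.
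\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Hurwitz numbers}

Let $b_1,\dots,b_n$ be positive integers with sum $d$. The number $h_{g,b_1,\dots,b_n}$ is the weighted count of genus $g$ coverings of $\PP^1$ with a single preimage of $0$, with $n$ labelled preimages of $\infty$ of multiplicities $b_i$, and with $m=2g-1+n$ further fixed simple branch points. Put $S(t)=\sinh(t/2)/(t/2)$. Goulden, Jackson, and Vakil proved in~\cite[Theorem~3.1]{GJV} that
\begin{equation}\label{eq:P}
\frac{h_{g,b_1,\dots,b_n}}{d\cdot m!}=d^{\,2g-3+n}\,[t^{2g}]\,\frac{S(b_1t)\cdots S(b_nt)}{S(t)}.
\end{equation}

\subsection{GJV conjecture}\label{sec:conj}

Let $n\ge1$ and $2g-2+n>0$, and let $\Pic_{g,n}\to\cM_{g,n}$ be the universal Picard variety of degree $0$. Conjecture~3.5 of~\cite{GJV} asks for spaces $X_{g,n}$ on which the GJV formula
\begin{equation}\label{eq:GJV}
\frac{h_{g,b_1,\dots,b_n}}{d\cdot m!}=\int_{X_{g,n}}\frac{1-\lambda_2+\dots+(-1)^g\lambda_{2g}}{(1-b_1\psi_1)\cdots(1-b_n\psi_n)}
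\end{equation}
holds, and which have the following properties.
\begin{enumerate}
\item[(P1)] $X_{g,n}$ has a possibly virtual fundamental class of dimension $4g-3+n$. It contains $\Pic_{g,n}$ as an open subset, and there the class is the ordinary one.
\item[(P2)] There is a flat forgetful morphism $\pi\colon X_{g,n+1}\to X_{g,n}$ of relative dimension $1$, with $n$ sections whose images are Cartier divisors $\Delta_{i,n+1}$. These maps are compatible with the fundamental classes.
\item[(P3)] $\psi_i$ is the first Chern class of a line bundle which, over $\cM_{g,n}$, is the pullback of the $i$-th cotangent line. For $i\le n$ we have $\psi_i=\pi^*\psi_i+\Delta_{i,n+1}$ and $\psi_i\Delta_{i,n+1}=0$ on $X_{g,n+1}$.
\item[(P4)] The $\lambda_{2j}$ are the Chern classes of a self-dual vector bundle of rank $2g$, and are pulled back from $X_{g,1}$ (from $X_{0,3}$ if $g=0$).
\end{enumerate}
A continuation of the conjecture in~\cite[Section~3]{GJV} adds one more property. Here $\mathbb{E}$ is the Hodge bundle.
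\begin{enumerate}
\item[(P5)] There is a morphism $\rho\colon X_{g,n}\to\oM_{g,n}$ with $\rho_*\lambda_{2g}=c_g(\mathbb{E})$.
\end{enumerate}

\subsection{Relation to Hirota equations}

One can use~\eqref{eq:GJV} as a definition of the ``intersection numbers'' and study them without having the spaces. Shadrin and Zvonkine~\cite{SZ} showed that the numbers without $\lambda$-classes give a solution of Hirota equations. Shadrin~\cite{Sh}, adapting a method of Kazarian~\cite{Ka}, included all $\lambda$-classes, found the solution explicitly, and asked for Virasoro constraints. His theorem was extended to completed cycles in~\cite{SSZ}, and Blot~\cite{Bl} found the same numbers in the quantum Witten-Kontsevich series. In all these papers the spaces $X_{g,n}$ remain hypothetical.

The closest geometric result is due to Do and Lewa\'nski~\cite{DL}. They express the left hand side of~\eqref{eq:GJV} by integrals over spaces of stable curves, of spin curves, and of maps to $B\mathbb{Z}_d$. In each case the space or the numerator depends on $b_1,\dots,b_n$, and they point out that none of their formulas has all of the properties (P1)--(P4).

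\subsection{Results of this paper}

We construct spaces with the properties (P1)--(P5) and with ordinary fundamental classes, for which~\eqref{eq:GJV} holds (Theorem~\ref{thm:main}). So Hirota equations do govern intersection numbers on compactified Picard varieties. We then prove that Shadrin's theorem has a converse: given the string equation, Hirota equations are equivalent to~\eqref{eq:GJV}, and also to a system of Virasoro constraints (Theorem~\ref{thm:converse}).

Our spaces are not canonical. They are obtained by modifying a compactified Jacobian at the boundary, with formula~\eqref{eq:P} as an input, and they do not give a geometric explanation of that formula. They carry families of nodal curves, but they are not moduli spaces in the strict sense that distinct points represent distinct objects. Theorem~\ref{thm:obstr} shows that this cannot be repaired with nodal curves. It also shows that the conjecture is false in genus $1$ if one requires $\Pic_{1,1}$ to be dense.

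All stacks are over $\C$, and Chow groups have rational coefficients.

\subsection{Hirota equations}\label{sec:hirota}

We mean the bilinear form of the KP hierarchy, in the variables $q_1,q_2,\dots$ that play the role of power sums. We write the equations as $\mathcal{H}(\tau,\tau)=0$, where $\mathcal{H}$ runs over a family of symmetric bilinear operators, and we set
\[
\Lambda_0=\sum_{i\ge1}iq_i\frac{\d}{\d q_i},\qquad \Lambda_1=\sum_{i\ge1}iq_{i+1}\frac{\d}{\d q_i}.
\]
We need two standard facts; see~\cite{Ka,MJD,SZ}.
\begin{enumerate}
\item The constant $1$ is a solution. The operators $\Lambda_0$, $\Lambda_1$, $\d/\d q_i$ are infinitesimal symmetries: if $A$ is one of them and $\tau$ is a solution, then $\mathcal{H}(\tau,A\tau)=0$.
\item If $\sum c_\mu s_\mu$ is the Schur expansion of a solution and $c_\varnothing=1$, then $c_{(a_1,\dots,a_r|b_1,\dots,b_r)}=\det\bigl(c_{(a_i|b_j)}\bigr)$ in Frobenius notation.
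\end{enumerate}

\section{Compactified Picard varieties and Hirota equations}

In this section we construct the spaces $X_{g,n}$.

\subsection{Main theorems}

A \emph{bracket} is a collection of rational numbers $\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\rangle_g$, where $0\le j\le g$, $n\ge1$, $2g-2+n>0$, which are symmetric in the $d_i$ and vanish unless $2j+\sum d_i=4g-3+n$. The string and dilaton equations are
\begin{align*}
\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\tau_0\rangle_g&=\sum_{i:\,d_i>0}\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_n}\rangle_g,\\
\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\tau_1\rangle_g&=(2g-2+n)\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\rangle_g.
\end{align*}
The \emph{Hurwitz bracket} is the one prescribed by~\eqref{eq:GJV}: in the allowed degree it is $(-1)^j$ times the coefficient of $\prod b_i^{d_i}$ in~\eqref{eq:P}. It satisfies both equations, since $S(bt)=1+O(b^2)$.

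Following~\cite{Sh}, put $T_0=q_1$ and $T_{k+1}=(u\Lambda_0+\Lambda_1)T_k$. To any bracket we attach the series
\begin{align}
G&=\sum_{g,j,n}\frac{(-1)^ju^{2j+1}}{n!}\sum_{d_1,\dots,d_n}\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,T_{d_1}\cdots T_{d_n},\notag\\
\tau&=c(u)+\frac{q_1+q_1q_2}{u}+q_1^2+\Bigl(\Lambda_0+\frac1u\Lambda_1\Bigr)^2G,\label{eq:tau}
\end{align}
where $c(u)\in\C((u))$. Theorem~1 of~\cite{Sh} says that for the Hurwitz bracket $\tau$ satisfies Hirota equations for every $c(u)$.

\begin{theorem}\label{thm:main}
There are reduced Deligne-Mumford stacks $X_{g,n}$ of pure dimension $4g-3+n$, with projective coarse spaces, such that the following holds.
\begin{enumerate}
\item They satisfy {\rm(P1)--(P5)} with their ordinary fundamental classes, and $\rho^{-1}(\cM_{g,n})=\Pic_{g,n}$. The map $X_{g,n+1}\to X_{g,n}$ is a family of $n$-pointed nodal curves of genus $g$, and the $\psi_i$ are its cotangent classes.
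\item For $g\ne1$ they are normal and irreducible.
\item The GJV formula~\eqref{eq:GJV} holds for all $g$ and $n$. In particular, the series~\eqref{eq:tau} built from the integrals $\int_{X_{g,n}}\lambda_{2j}\psi_1^{d_1}\cdots\psi_n^{d_n}$ satisfies Hirota equations for every $c(u)$.
\end{enumerate}
\end{theorem}

For $g\ge2$ we prove more. The next theorem shows that Hirota equations are not a consequence of (P1)--(P5).

\begin{theorem}\label{thm:univ}
Fix $g\ge2$. Every bracket of genus $g$ that satisfies the string and dilaton equations consists of the intersection numbers on a sequence of stacks $X_{g,n}$, $n\ge1$, as in parts {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}.
\end{theorem}

The version of the conjecture in~\cite[Conjecture~1.2]{SZ} does not mention forgetful maps, but asks for smooth orbifolds. Leaving aside its request that the $\lambda$-classes be natural, we can say exactly when it holds.

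\begin{theorem}\label{thm:smooth}
Let $g,n\ge1$. A smooth orbifold compactification of $\Pic_{g,n}$, with rational classes $\lambda_{2j}$ and rational extensions of the classes $\psi_i$ satisfying~\eqref{eq:GJV}, exists if and only if $(g,n)\ne(1,1)$.
\end{theorem}

\subsection{Towers of curves}\label{sec:tower}

Let $B$ be a connected proper Deligne-Mumford stack of pure dimension. Let $C\to B$ be a family of $k$-pointed nodal curves of genus $g\ge1$, not necessarily stable, with $k=0$ or $1$. Assume that the coarse space of $C$ is projective. Then there is a map $C\to\PP^r$ that is finite on the fibres, and it defines a morphism $B\to\oM_{g,k}(\PP^r,e)$ for some $e$. The \emph{tower} of $C\to B$ is the sequence
\[
B_n=B\times_{\oM_{g,k}(\PP^r,e)}\oM_{g,n}(\PP^r,e),\qquad n\ge k.
\]
So $B_k=B$ and $B_{k+1}=C$. By~\cite{BM}, $\pi\colon B_{n+1}\to B_n$ is the universal $n$-pointed curve. It is a projective morphism, so all $B_n$ have projective coarse spaces if $B$ does. Permutations of the last $n-k$ points act on $B_n$, and stabilization of the curve gives $\rho\colon B_n\to\oM_{g,n}$ for $n\ge1$.

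The usual comparison of cotangent lines on spaces of stable maps pulls back to
\begin{gather*}
\psi_i=\pi^*\psi_i+\Delta_{i,n+1},\qquad \psi_i\Delta_{i,n+1}=\psi_{n+1}\Delta_{i,n+1}=0,\\
\psi_{n+1}=c_1\bigl(\omega_\pi(\textstyle\sum_i\Delta_{i,n+1})\bigr).
\end{gather*}
Hence (P2) and the identities in (P3) hold. The string and dilaton equations hold at each of the last $n-k$ points, in the presence of any class pulled back from $B$.

For a pointed family we put $\kappa_a=\pi_*\bigl(c_1(\omega_\pi(\sum\sigma_i))^{a+1}\bigr)$, where the $\sigma_i$ are the sections. In a tower, $\kappa_a=\pi^*\kappa_a+\psi_{n+1}^a$. Let $k=1$ and $d_2,\dots,d_n\ge2$. Forgetting the points one at a time, exactly as for stable curves~\cite{AC}, we find that the pushforward of $\psi_1^{d_1}\cdots\psi_n^{d_n}$ to $B$ is
\begin{equation}\label{eq:push}
\psi_1^{d_1}\sum_{s}\ \prod_{\gamma\text{ a cycle of }s}\kappa_{\sum_{i\in\gamma}(d_i-1)},
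\end{equation}
where $s$ runs over the permutations of $\{2,\dots,n\}$.

\subsection{Compactified Jacobian}

Let $g,n\ge1$. We start from one of the fine compactified universal Jacobians of~\cite{Me,KP}. Let $\oJ=\oJ_{g,n}$ be the stack of stable curves $(C,p_1,\dots,p_n)$ with a simple rank one torsion-free sheaf $L$ of degree $0$, trivialized at $p_1$, such that
\[
\deg L_Y\ge-k_Y/2
\]
for every nonempty proper subcurve $Y$, with strict inequality if $p_1\in Y$. Here $L_Y$ is $L|_Y$ modulo torsion, and $k_Y$ is the number of points where $Y$ meets the complementary subcurve $Y^c$.

By~\cite{Me}, $\oJ$ is a smooth irreducible Deligne-Mumford stack of dimension $4g-3+n$ with projective coarse space. It is representable over $\oM_{g,n}$, and its part over $\cM_{g,n}$ is $\Pic_{g,n}$. Let $\mathcal{L}$ be the universal sheaf, and let $e\colon\oM_{g,n}\to\oJ$ be the section $L=\cO_C$.

The description of the zero section in the following proof is due to Dudin~\cite{Du} and to Holmes, Kass, and Pagani~\cite{HKP}.

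\begin{lemma}\label{lem:F}
The sheaf $\cF=R^1\pi_*\mathcal{L}(-p_1)$ is a vector bundle of rank $g$, and $c_{2g}(\cF\oplus\cF^\vee)=e_*c_g(\mathbb{E})$.
\end{lemma}

\begin{proof}
A nonzero map $\cO_C\to L$ has image $\cO_Y$ for some subcurve $Y$. If $Y\ne C$, then $\cO_Y$ has finite colength in the kernel $K$ of $L\to L_{Y^c}$. This is impossible, because
\[
\chi(K)=\chi(\cO_Y)-k_Y-\deg L_{Y^c}\le\chi(\cO_Y)-k_Y/2.
\]
So $Y=C$, and the map is an isomorphism since $\deg L=0$. In particular $H^0(L(-p_1))=0$ for all $L$. Thus $\cF$ is locally free of rank $g$ and commutes with base change.

The connecting map $\cO=\mathcal{L}|_{p_1}\to\cF$ is a section of $\cF$. It vanishes after a base change if and only if the trivialization at $p_1$ locally extends to a section of $\mathcal{L}$, that is, if and only if $\mathcal{L}$ becomes trivial. So its zero scheme is the image of $e$, and $c_g(\cF)=e_*1$. As $e^*\cF=\mathbb{E}^\vee$, we get $c_g(\cF)c_g(\cF^\vee)=e_*c_g(\mathbb{E})$.
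\end{proof}

\subsection{Prescribing the intersection numbers}

Assume that $(g,n)\ne(1,1)$, so that $N=4g-3+n\ge3$. Let $V$ be the $\Q$-vector space of weighted homogeneous polynomials of degree $N$ in the independent symbols
\[
\psi_1,\dots,\psi_n,\quad\kappa_1,\dots,\kappa_N,\quad\lambda_2,\lambda_4,\dots,\lambda_{2g},
\]
where $\deg\psi_i=1$, $\deg\kappa_a=a$, $\deg\lambda_{2j}=2j$.

\begin{proposition}\label{prop:key}
Let $I\colon V\to\Q$ be any linear form. There exist a smooth irreducible Deligne-Mumford stack $B$ with projective coarse space, a morphism $\beta\colon B\to\oJ$, a family $C\to B$ of $n$-pointed nodal curves that is projective over $B$, and a vector bundle $\cF'$ of rank $g$ on $B$, such that:
\begin{enumerate}
\item away from finitely many points of $\oJ\setminus\Pic_{g,n}$, the map $\beta$ is an isomorphism, $C$ is the universal curve, and $\cF'=\cF$;
\item with $\lambda_{2j}=c_{2j}(\cF'\oplus\cF'^\vee)$, we have $\int_BQ=I(Q)$ for all $Q\in V$.
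\end{enumerate}
\end{proposition}

\begin{proof}
The boundary of $\oM_{g,n}$ contains infinitely many curves without automorphisms. So $\oJ\setminus\Pic_{g,n}$ has infinitely many points near which $\oJ$ is a smooth variety. We first describe a modification at one such point $p$. A bar denotes a class pulled back from $\oJ$.

\emph{The base.} Blow up $p$. The exceptional divisor is $\PP^{N-1}$, and its top self-intersection is $(-1)^{N-1}$. We may stop here, or we may also blow up a smooth conic in this divisor. The normal bundle of the conic has degree $(2N-2)-2$, so the second exceptional divisor has top self-intersection $(-1)^N(2N-4)$. Let $\Gamma_0$ be the last exceptional divisor. Then $\varepsilon=\int\Gamma_0^N$ is a nonzero integer, and we can choose its sign.

Now take the $r$-th root stack along the smooth divisor $\Gamma_0$, see~\cite{Ca}. This is a smooth stack $B$ with an effective Cartier divisor $\Gamma$ such that $r\Gamma=\Gamma_0$. Hence
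\[
\int_B\Gamma^N=\varepsilon/r^N.
\]
Since $\Gamma$ lies over $p$, its product with any class of positive degree pulled back from $\oJ$ is zero.

\emph{The curve.} Fix a vector of positive integers
\[
v=(\alpha_1,\dots,\alpha_n;\ \xi_1,\dots,\xi_N;\ \eta_1,\dots,\eta_g).
\]
Let $C'\to B$ be the pullback of the universal curve, with sections $\sigma_i$. The divisors $\xi_l\Gamma$ map to some Artinian neighbourhood of $p$. Over this neighbourhood choose sections $s_1,\dots,s_N$ of the universal curve through distinct smooth unmarked points. Let $C$ be the blow-up of $C'$ along the disjoint substacks $\sigma_i(\alpha_i\Gamma)$ and $s_l(\xi_l\Gamma)$. Denote the exceptional divisors by $E_i'$ and $E_l$.

Locally a centre is given by $x=\delta=0$, where $x$ is a fibre coordinate and $\delta$ is a nonzero function on the base. The two charts of the blow-up are $x=\delta x'$ and $\delta=xy$. So $C\to B$ is a family of nodal curves, and
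\[
\omega_{C/B}=\omega_{C'/B}\bigl(\textstyle\sum E_i'+\sum E_l\bigr).
\]
We mark $C$ by the strict transforms $\tilde\sigma_i=\sigma_i-E_i'$. They are sections through the smooth locus, and $\tilde\sigma_i^*E_i'=\alpha_i\Gamma$. Therefore
\begin{equation}\label{eq:dpsi}
\psi_i=\bar\psi_i+\alpha_i\Gamma.
\end{equation}

Next, $c_1(\omega_{C/B}(\sum\tilde\sigma_i))=K+\sum E_l$, where $K$ is pulled back from the universal curve over $\oJ$. Each $E_l$ maps to a single point of that curve, so $KE_l=0$. The normal bundle of $s_l(\xi_l\Gamma)$ is an extension of $\cO(\xi_l\Gamma)$ by a trivial line bundle. The blow-up formula for Segre classes~\cite[Corollary~4.2.2]{Fu} gives
\[
\sum_{a\ge1}(-1)^a\pi_*E_l^{a+1}=\frac{\xi_l\Gamma}{1+\xi_l\Gamma},
\]
that is, $\pi_*E_l^{a+1}=-(\xi_l\Gamma)^a$. Hence
\begin{equation}\label{eq:dkappa}
\kappa_a=\bar\kappa_a-(\xi_1^a+\dots+\xi_N^a)\,\Gamma^a,\qquad a\ge1.
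\end{equation}

\emph{The bundle.} Trivialize $\cF$ in a neighbourhood of $p$. Let $\cF'\supset\beta^*\cF$ be equal to $\bigoplus_l\cO(\eta_l\Gamma)$ over this neighbourhood and to $\beta^*\cF$ away from $\Gamma$. The quotient is $\bigoplus_l\cO(\eta_l\Gamma)/\cO$, so $c(\cF')=\beta^*c(\cF)\prod_l(1+\eta_l\Gamma)$. It follows that
\begin{equation}\label{eq:dlambda}
\lambda_{2j}=\bar\lambda_{2j}+(-1)^je_j(\eta_1^2,\dots,\eta_g^2)\,\Gamma^{2j},\qquad j\ge1,
\end{equation}
where $e_j$ is the elementary symmetric polynomial.

\emph{Several points.} For $Q\in V$ let $\widetilde Q(v)$ be the result of the substitution
\[
\psi_i=\alpha_i,\qquad\kappa_a=-\textstyle\sum_l\xi_l^a,\qquad\lambda_{2j}=(-1)^je_j(\eta_1^2,\dots,\eta_g^2).
\]
Make the above modification at finitely many distinct points $p$, with data $\varepsilon_p,r_p,v_p$. The divisors $\Gamma_p$ are disjoint, so \eqref{eq:dpsi}--\eqref{eq:dlambda} give
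\begin{equation}\label{eq:sum}
\int_BQ=\int_{\oJ}Q+\sum_p\frac{\varepsilon_p}{r_p^N}\,\widetilde Q(v_p).
\end{equation}
The substituted polynomials are algebraically independent. So if $Q\ne0$, then $\widetilde Q(v)\ne0$ for some vector $v$ of positive integers. In other words, the forms $Q\mapsto\widetilde Q(v)$ span $V^*$, and $I-\int_{\oJ}$ is a finite rational linear combination of them.

Let $a/b\ne0$, with $b>0$, be one of the coefficients. Choose $\varepsilon$ of the same sign as $a$, and put $r=|\varepsilon|b$. Then $a/b=|a|r^{N-1}\cdot\varepsilon/r^N$. So this term is produced in~\eqref{eq:sum} by making the same modification at $|a|r^{N-1}$ points. Doing this for each term proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:univ}}

We use Proposition~\ref{prop:key} for $\oJ_{g,1}$, so $N=4g-2$. Consider all choices of $0\le j\le g$, $n\ge1$, $d_1\ge0$, and $d_2\ge\dots\ge d_n\ge2$ with $2j+\sum d_i=4g-3+n$. For each choice, the product of $\lambda_{2j}$ with~\eqref{eq:push} equals $\lambda_{2j}\psi_1^{d_1}\kappa_{d_2-1}\cdots\kappa_{d_n-1}$ plus monomials with fewer $\kappa$-factors. So these products are linearly independent in $V$. Choose a linear form $I$ that takes on them the given values $\langle\lambda_{2j}\tau_{d_1}\cdots\tau_{d_n}\rangle_g$.

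Let $X_{g,n}=B_n$ be the tower of the resulting family $C\to B$, with the bundle $\cF'\oplus\cF'^\vee$ pulled back from $B$. By~\eqref{eq:push}, the intersection numbers are the given ones when $d_2,\dots,d_n\ge2$. This includes the case $n=1$. If some $d_i$ with $i\ge2$ equals $0$ or $1$, we apply the string or dilaton equation on both sides and use induction on $n$.

Over $\cM_{g,1}$ nothing was modified, so $\rho^{-1}(\cM_{g,n})=\Pic_{g,n}$, with the usual cotangent lines. Together with Section~\ref{sec:tower} this gives (P1)--(P4).

Each map $B_{n+1}\to B_n$ is a family of nodal curves with smooth generic fibre. By induction, $B_n$ is an irreducible local complete intersection. A singular point of $B_{n+1}$ either lies over a singular point of $B_n$ or is a node of a fibre. So the singular locus has codimension at least $2$, again by induction, and $B_n$ is normal.

It remains to check (P5). Since $2g<N$, we have $\beta_*\Gamma_p^{2g}=0$. By~\eqref{eq:dlambda} and Lemma~\ref{lem:F}, $\rho_*\lambda_{2g}=c_g(\mathbb{E})$ for $n=1$. For general $n$ the morphism $B_n\to B\times_{\oM_{g,1}}\oM_{g,n}$ is proper and birational, and the claim follows by flat base change. \qed

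\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}}

For $g\ge2$ apply Theorem~\ref{thm:univ} to the Hurwitz bracket. For $g=0$ take $\oM_{0,n}$, as in~\cite{GJV}; both sides of~\eqref{eq:GJV} equal $d^{n-3}$.

For $g=1$ the polynomial~\eqref{eq:P} is $d^{n-1}(\sum b_i^2-1)/24$. We take $X_{1,n}=J_n\sqcup Y_n$. The first part is the tower $J_n=\oJ_{1,1}\times_{\oM_{1,1}}\oM_{1,n}$, with the bundle $\cF\oplus\cF^\vee$. Its $\psi$-classes come from $\oM_{1,n}$, so their top products vanish. By Lemma~\ref{lem:F}, $\int_{J_1}\lambda_2=1/24$. By the string equation, $J_n$ contributes $-d^{n-1}/24$ to~\eqref{eq:GJV}.

To define $Y_n$, take the universal curve over $\oM_{0,4}$, glue its first two sections together, and attach a constant family of projective lines along each of the other two. This is a family of unmarked nodal curves of genus $1$. Pull it back to $\oM_{0,4}\times B\mathbb{Z}_{24}$ and let $Y_n$ be its tower, with the trivial bundle of rank $2$. It lies over the boundary of $\oM_{1,n}$.

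The class $\psi_1$ on $Y_1$ restricts to $\psi_5$ on the component $\oM_{0,5}\times B\mathbb{Z}_{24}$, and has square zero on the other two components. So $\int_{Y_1}\psi_1^2=1/24$. If $n\ge2$ and $\sum d_i=n+1$, then some $d_i\le1$. Hence the string and dilaton equations determine all $\psi$-integrals on $Y_n$ from this one, and they agree with the Hurwitz bracket. So $Y_n$ contributes $d^{n-1}\sum b_i^2/24$, and~\eqref{eq:GJV} holds. Properties (P1)--(P5) follow from Section~\ref{sec:tower} and Lemma~\ref{lem:F}.

Hirota equations now follow from~\cite[Theorem~1]{Sh}. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:smooth} with $(g,n)\ne(1,1)$, apply Proposition~\ref{prop:key} to $\oJ_{g,n}$ and to any form $I$ whose values on the monomials $\lambda_{2j}\prod\psi_i^{d_i}$ are given by the Hurwitz bracket. The case $(1,1)$ is excluded by part (1) of Theorem~\ref{thm:obstr} below. \qed

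\section{Obstructions}

In this section we show that the extra components in genus $1$, the unstable curves, and the singularities in Theorem~\ref{thm:main} are forced.

\subsection{What a compactification cannot satisfy}

By~\eqref{eq:P}, the GJV formula requires
\begin{equation}\label{eq:top}
\int_{X_{g,1}}\psi_1^{4g-2}=\int_{X_{g,2}}\psi_2^{4g-1}=\frac{1}{4^g(2g+1)!}>0.
\end{equation}
If $\Pic_{g,1}$ is dense, then a virtual class as in (P1) is the ordinary fundamental class. So the following theorem covers virtual classes too.

\begin{theorem}\label{thm:obstr}
Let $g\ge1$. Let $X$ be a proper Deligne-Mumford stack containing $\Pic_{g,1}$ as a dense open substack, and let $\psi_1\in H^2(X,\Q)$ extend the pullback of the cotangent class of $\cM_{g,1}$.
\begin{enumerate}
\item If $g=1$, then $\int_X\psi_1^2\le0$. So the GJV formula fails on $X$.
\item If the GJV formula holds on $X$, then $\psi_1$ is not the class of a nef line bundle.
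\item Let $C\to X$ be a family of one-pointed nodal curves extending the universal curve, whose tower $X_n$ satisfies the GJV formula. Then some fibre of $C$ has an unmarked rational tail, and $X_3$ is singular.
\end{enumerate}
\end{theorem}

The verification in genus $1$ in~\cite{GJV} takes $X_{1,1}=\oM_{1,2}$ with its usual class $\psi_1$. That class has degree $1$ on the fibres over $\cM_{1,1}$, so it is not a pullback as (P3) demands. Hence there is no conflict with part (1).

An unmarked rational tail has a group of automorphisms of positive dimension, and this group preserves the isomorphism class of every rank one torsion-free sheaf on the curve. So part (3) rules out every compactification that is a Deligne-Mumford moduli stack of nodal curves with such sheaves, taken with its own tower. In particular, it rules out the fine compactified Jacobians, which were proposed as candidates in~\cite{Me}.

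\subsection{Proof of Theorem~\ref{thm:obstr}}

By Chow's lemma and resolution of singularities, there is a smooth connected projective variety $\Sigma$, generically finite and surjective over $X$, on which the map to the coarse space of $\oM_{g,1}$ is a morphism. Let $\Sigma^\circ$ be the preimage of $\Pic_{g,1}$. It is dense and is proper over the locus of smooth curves, so it is the full preimage of that locus.

For $g=1$ we have a fibration $\Sigma\to\PP^1$, and $\Sigma^\circ$ is the complement of one fibre. The class $\psi_1$ vanishes on $\Sigma^\circ$, since $H^2(\cM_{1,1},\Q)=0$. So it is a rational combination of the components of that fibre. Such a divisor has nonpositive square by Zariski's lemma. This proves (1).

If $\psi_1$ is nef, then it is big on $\Sigma$ by~\eqref{eq:top}. So it is the sum of an ample and an effective $\Q$-divisor, and it has positive degree on every complete curve through a general point. But the general fibre of $\Sigma^\circ$ over the moduli space is complete of dimension $g\ge1$, and $\psi_1$ vanishes on it. This proves (2).

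If no fibre of $C$ has an unmarked rational tail, then all fibres are semistable pointed curves. In this case $\psi_2=c_1(\omega_{C/X}(\sigma_1))$ is pulled back from $\oM_{g,2}$, which has dimension $3g-1<4g-1$. This contradicts~\eqref{eq:top}, so a tail exists.

Suppose that $X_3$ is smooth. Then $X$ is smooth, because $X_3\to X$ is faithfully flat. Work \'etale locally on $X$. Let $x_1y_1=f_1$ be the equation of $C$ at the node of the tail, and let $H$ be a component of the divisor $f_1=0$. Along $H$ this node persists and cuts off an unmarked subcurve of genus $0$. Thus $H$ is disjoint from $\Pic_{g,1}$, and by the first paragraph the stable model is singular along $H$. So near a general point of $H$ there is a second node $x_2y_2=f_2$, with $f_2|_H=0$.

At this pair of distinct nodes, $X_3$ coincides with $C\times_XC$ and is given by the two equations $x_iy_i=f_i$. The differentials $df_1$ and $df_2$ are both conormal to $H$, so they are linearly dependent. Hence $X_3$ is singular there, a contradiction. \qed

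\section{The converse theorem and Virasoro constraints}

By Theorem~\ref{thm:univ}, many brackets are realized on compactified Picard varieties. In this section we show that Hirota equations single out the Hurwitz bracket.

\subsection{Three equivalent conditions}

We use $T_0,T_1,\dots$ as coordinates over $\C[[u]]$; this is possible because $T_k=k!\,q_{k+1}+\dots+u^kq_1$. Put $a_0=0$ and $a_i=i!\,\d/\d T_{i-1}$ for $i\ge1$. For $k\ge-1$ define
\begin{align*}
L_k^0&=-a_{k+2}+\sum_{i\ge0}\frac{T_i}{i!}\,a_{i+k+1}+\sum_{\substack{i+j=k\\ i,j\ge0}}a_ia_j,\\
L_k&=L_k^0-\sum_{j\ge1}\frac{B_{2j}}{(2j)!}\,u^{2j}a_1^{2j-1}a_{k+1},
\end{align*}
where the $B_{2j}$ are Bernoulli numbers. Since $S'(t)/S(t)=\sum_{j\ge1}B_{2j}t^{2j-1}/(2j)!$, we have
\begin{equation}\label{eq:conj}
L_k=S(ua_1)^{-1}L_k^0\,S(ua_1).
\end{equation}
The $L_k^0$ are the Virasoro operators of the Gaussian matrix model with the matrix size set to zero. So $[L_k,L_l]=(k-l)L_{k+l}$.

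\begin{theorem}\label{thm:converse}
Consider a bracket that satisfies the string equation and has $\langle\tau_0^3\rangle_0=1$. The following conditions are equivalent.
\begin{enumerate}
\item It is the Hurwitz bracket.
\item The series~\eqref{eq:tau} satisfies Hirota equations for at least one $c(u)$.
\item $L_k\,\dfrac{\d G}{\d T_0}=-\delta_{k,-1}\,uT_0$ for all $k\ge-1$.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is~\cite[Theorem~1]{Sh}. Its converse is an analogue of the characterization of the Witten-Kontsevich tau-function by the string equation, cf.~\cite{KS}. The role of hook diagrams, which we use in the proof, was observed in~\cite{SZ}. At the lowest order in $u$, the coefficients of $\d G/\d T_0$ are, up to normalization, the numbers of one-face maps computed by Walsh and Lehman~\cite{WL}, and (3) is the classical recursion for such maps.

\subsection{Generating series for the Hurwitz bracket}

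Put $\cG=G/u$, $f=a_1^2\cG$, and
\[
D=u\Lambda_0+\Lambda_1=\sum_{k\ge0}T_{k+1}\frac{\d}{\d T_k}.
\]
The hypotheses of the theorem say that $a_1\cG-D\cG-T_0^2/2$ depends only on $u$. Since $[a_1,D]=0$, we get
\begin{equation}\label{eq:f}
f=D^2\cG+T_0T_1+T_0,\qquad\tau=c+f/u,\qquad(a_1-D)f=1.
\end{equation}
Encode the part of a series that has degree $n$ in the $T_k$ by a symmetric series in $b_1,\dots,b_n$, via $b^k\leftrightarrow T_k$. Then $D$ becomes multiplication by $b_1+\dots+b_n$, which is injective for $n\ge1$. Therefore $f$ determines the bracket.

Introduce variables $x=z+t/2$, $y=z-t/2$, and put
\[
W(x)=\sum_{k\ge0}T_k\frac{x^{k+1}}{(k+1)!},\qquad\Omega=W(x)-W(y).
\]
Then $a_i\Omega=x^i-y^i$ and $D\Omega=\d_z\Omega$. Let $\ell$ be the linear form given by $\ell(z^at^b)=a!\,\delta_{b,a+2}$.

For the Hurwitz bracket, \eqref{eq:P} shows that the part of $a_1\cG$ of genus $g$ and degree $n$ is encoded by $1/n!$ times
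\[
d^{\,a}[t^{2g}]\frac{\prod_iS(b_it)}{S(ut)}=a!\,[z^at^{a+2}]\frac{\prod_ie^{b_iz}\,tS(b_it)}{S(ut)},\qquad a=2g-2+n\ge0.
\]
The substitution $b^k\mapsto T_k$ turns $e^{bz}tS(bt)=(e^{bx}-e^{by})/b$ into $\Omega$. Summing over $g$ and $n$ we obtain
\begin{equation}\label{eq:ell}
a_1\cG=\ell\left(\frac{e^\Omega}{S(ut)}\right),\qquad f=\ell(t^2K),\quad\text{where } K=\frac{e^\Omega-1}{tS(ut)}.
\end{equation}
For the second formula we used $a_1\Omega=t$ and $\ell(t/S(ut))=0$.

\subsection{Proof that Hirota equations imply the GJV formula}

Assume (2). The operator $a_1=\sum_i(-u)^{i-1}\d/\d q_i$ and the operator $D$ are infinitesimal symmetries. By~\eqref{eq:f}, $\mathcal{H}(\tau,1)=0$. It follows that $\mathcal{H}(f,1)=\mathcal{H}(f,f)=0$, so $1+sf$ is a solution for every $s\in\C$.

The dimension condition shows that $f$ has no constant term. Apply fact (2) of Section~\ref{sec:hirota} to $1+sf$ and compare the powers of $s$. We find that
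\[
f=\sum_{a,b\ge0}A_{ab}\,s_{(a|b)},
\]
and that all $2\times2$ minors of $(A_{ab})$ vanish. As $A_{00}=1+O(u)$, this gives $A_{ab}=A_{a0}A_{0b}/A_{00}$ in $\C[[u]]$.

Put $\hat x=(e^{ux}-1)/u$ and $\hat y=(e^{uy}-1)/u$. Then $W(x)=\sum_iq_i\hat x^i/i$, since both sides vanish at $x=0$ and satisfy $\d_xW=DW+q_1$. The generating function of hook Schur polynomials~\cite[Section~I.3]{Ma} is
\[
e^\Omega=1+(\hat x-\hat y)\sum_{a,b\ge0}\hat x^a(-\hat y)^bs_{(a|b)}.
\]
Since $\hat x-\hat y=e^{uz}tS(ut)$, it gives
\[
K=\sum_{a,b\ge0}e^{ux/2}\hat x^a\cdot e^{uy/2}(-\hat y)^b\cdot s_{(a|b)}.
\]
The functions $e^{ux/2}\hat x^a=x^a+O(u)$ form a $u$-adic basis of $\C[x][[u]]$, and similarly for $y$. So $f=\varphi(K)$, where $\varphi=\varphi_1\otimes\varphi_2$ is a product of $\C[[u]]$-linear forms in $x$ and in $y$, and $\varphi_1(1)$, $\varphi_2(1)$ are invertible.

We have $(a_1-D)K=(t-\d_z)K+1/S(ut)$. The Schur polynomials are linearly independent, so the last equation in~\eqref{eq:f} gives
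\begin{equation}\label{eq:phi1}
\varphi(th)=\varphi(\d_zh)\ \text{ for all }h,\qquad\varphi\bigl(1/S(ut)\bigr)=1.
\end{equation}
In particular, $\varphi(t^b)=\delta_{b,0}$. For $h=h_1(x)h_2(y)$ the first equation reads
\[
\varphi_1\bigl((x-\d_x)h_1\bigr)\,\varphi_2(h_2)=\varphi_1(h_1)\,\varphi_2\bigl((y+\d_y)h_2\bigr).
\]
Taking $h_2=1$ and then $h_1=1$, we find $\gamma\in\C[[u]]$ with $\varphi_1\circ(x-\d_x)=\gamma\varphi_1$ and $\varphi_2\circ(y+\d_y)=\gamma\varphi_2$. Half the sum of these relations is
\begin{equation}\label{eq:phi2}
\varphi(zh)=\gamma\varphi(h)+\varphi(\d_th).
\end{equation}

The coefficient of $T_1$ in $f$ is $\varphi(z/S(ut))=\gamma$. It vanishes, because $\langle\lambda_{2j}\tau_0^2\tau_1\rangle_g\ne0$ would require $2j+1=4g$. Now~\eqref{eq:phi1} and~\eqref{eq:phi2} give $\varphi(z^at^b)=a!\,\delta_{a,b}$, that is, $\varphi(h)=\ell(t^2h)$. By~\eqref{eq:ell}, $f$ is the series of the Hurwitz bracket, and (1) follows. \qed

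\subsection{Proof of the Virasoro constraints}

Assume (1). Put $\mu=(x^{k+1}+y^{k+1})/2$ and $\nu=(x^{k+1}-y^{k+1})/t$. Then
\[
x^{k+1}\d_x+y^{k+1}\d_y=\mu\d_z+\nu t\d_t,\qquad x^{k+2}-y^{k+2}=\mu t+\nu zt.
\]
Computing the divergence of this vector field in both coordinate systems, we also get
\[
\sum_{i+j=k}(x^i-y^i)(x^j-y^j)=(k+1)(x^k+y^k)-2\nu=\d_z\mu+t\d_t\nu-\nu.
\]
Since $a_i\Omega=x^i-y^i$, these three identities give
\[
L_k^0e^\Omega=(\d_z-t)(\mu e^\Omega)+(t\d_t-1-zt)(\nu e^\Omega).
\]
On monomials $h=z^at^b$ one checks that
\[
\ell\bigl((\d_z-t)h\bigr)=-[z^0t^1]\,h,\qquad\ell\bigl((t\d_t-1-zt)h\bigr)=0.
\]
The coefficient $[z^0t^1]\,\mu e^\Omega$ equals $T_0$ for $k=-1$ and vanishes for $k\ge0$. So $L_k^0\,\ell(e^\Omega)=-\delta_{k,-1}T_0$. By~\eqref{eq:ell}, $a_1\cG=S(ua_1)^{-1}\ell(e^\Omega)$, and (3) follows from~\eqref{eq:conj}.

Conversely, assume (3), and let $\Psi$ be the difference between $a_1\cG$ and the same series for the Hurwitz bracket. Then $L_k\Psi=0$ for all $k\ge-1$. Set $\deg u=1$ and $\deg T_i=i+1$. The operator $a_{k+2}$ lowers the degree by $k+2$. The remaining terms of $L_k$ lower it by $k$ and annihilate functions of $u$. So a homogeneous component of $\Psi$ of least degree among those depending on the $T_i$ would be annihilated by all $a_{k+2}$, which is impossible. Thus $\Psi$ depends only on $u$. The two brackets have the same $f$, and so they coincide. This completes the proof of Theorem~\ref{thm:converse}. \qed

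\end{document}
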